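\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi-not}[thm]{Definition-Notation}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\V{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
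\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Non-big Ulrich bundles in arbitrary Picard number]{On the classification of non-big Ulrich bundles on varieties with arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a non-big Ulrich bundle of rank $r$ on a smooth projective variety $X$ of dimension $n$ and any Picard number. If $\E$ has numerical dimension at most $n+r-3$, or if $r\ge n-2$, we prove that $X$ is generically fibered in linear spaces or in quadrics of dimension $3,4,5,6$ or $10$, and we describe $\E$ on the general fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\P^N$ be a smooth irreducible variety of dimension $n\ge1$. A rank $r$ bundle $\E$ on $X$ is Ulrich when $\E(-1),\ldots,\E(-n)$ have no cohomology. Its sections then define a morphism $\varphi:\P(\E)\to\P H^0(\E)$, and the dimension of the image is the numerical dimension $\nu(\E)$. We write
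$$\nu(\E)=n+r-1-k,$$
so that $\E$ is big exactly when $k=0$.

Lopez and Sierra \cite[Thm.~2]{ls} showed that the fibers of $\varphi$ are linear spaces. The bundles with $k\ge1$ are known for $n\le3$ \cite{lm}, almost completely for $n=4$ \cite{lms1}, and on quadrics \cite[Thm.~1]{lms2}. Two further results hold in every dimension. Lopez, Mu\~noz and Sierra \cite[Thm.~2]{lms2} proved that $X$ is a projective bundle or a quadric if $k\ge n/2$. Lopez and Takahashi \cite[Thm.~1]{lt} proved that $X$ is a linear space or a quadric if $k\ge1$ and $X$ has Picard number one.

Without a hypothesis on the Picard number, one expects $X$ to be fibered in linear spaces or quadrics. This does not follow from \cite{lt}, because the restriction of an Ulrich bundle to a fiber need not be Ulrich. We prove the expected statement for all $k\ge2$, and for $k=1$ when the rank is at least $n-2$. By a \emph{fibration} of $X$ we mean a smooth projective morphism with connected fibers from a dense open subset of $X$ onto a variety, possibly a point.

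\begin{bthm}\label{main}
Let $X\subseteq\P^N$ be a smooth irreducible variety of dimension $n\ge1$, let $\E$ be a rank $r$ Ulrich bundle on $X$ and let $k\ge1$. If $k=1$, assume that $r\ge n-2$ or that $\rho(X)=1$. Then $\nu(\E)=n+r-1-k$ if and only if $X$ has a fibration whose general fiber $F$ satisfies one of the following:
\begin{itemize}
\item[(i)] $(F,\O_F(1))\cong(\P^f,\O_{\P^f}(1))$ with $f\ge k$. If $k\ge2$, there is an exact sequence
$$0\to\O_F(-1)^{\oplus(f-k)}\to\O_F^{\oplus(r+f-k)}\to\E_{|F}\to0.$$
If $k=1$, then $\E_{|F}$ is non-big with $c_1(\E_{|F})=f-1$.
\item[(ii)] $(F,\O_F(1))\cong(Q_f,\O_{Q_f}(1))$ and $\E_{|F}\cong\U/\O_F^{\oplus t}$, where $t\ge0$ and $\U$ is a sum of spinor bundles as in the table
$$\begin{array}{|c|c|c|}
\hline
k&f&\U\\ \hline
3&6&\mathcal S',\ \mathcal S''\\ \hline
2&4&\mathcal S',\ \mathcal S''\\
2&5&\mathcal S\\ \hline
1&3&\mathcal S\\
1&4&\mathcal S'\oplus\mathcal S''\\
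1&6&(\mathcal S')^{\oplus2},\ (\mathcal S'')^{\oplus2}\\
1&10&\mathcal S',\ \mathcal S''\\ \hline
\end{array}$$
\end{itemize}
\end{bthm}

The case $k=\rho(X)=1$ is quoted from \cite{lt} and is not reproved here. The only case that the theorem leaves open is
$$k=1,\qquad r\le n-3,\qquad \rho(X)\ge2.$$
We expect $F$ to be a linear space or a quadric there too, but we have not proved it. The table would have to be longer in that range, by Example \ref{cayley}. Every entry of the present table, with $t=0$, occurs for every Picard number (Example \ref{prod}). We make no claim about the existence of examples with $t>0$.

The proof studies the scroll swept out by the fibers of $\varphi$ over a line. The linear syzygies of $\E$ force $X$ to contain a hypersurface of the linear span of this scroll. This gives numerical relations among cycles, which replace the Barth--Larsen argument of \cite{lt}.

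\section{Notation}

The ground field is $\C$.

\begin{notation}\hfill
\begin{itemize}
\item $X\subseteq\P^N$ is a smooth irreducible variety of dimension $n$, with hyperplane class $H$ and Picard number $\rho(X)$. Numerical equivalence on $X$ is written $\equiv$.
\item $\P^N$ is the space of lines in a vector space $V$, and $\widehat\Lambda\subseteq V$ is the cone over a linear space $\Lambda$. For a sheaf $\F$, we set $\P(\F)=\operatorname{Proj}(\Sym\F)$.
\item A smooth $F\subseteq\P^N$ has normal bundle $N_F$, and $\widehat T_F=\Ker(V\otimes\O_F\to N_F(-1))$. The section of $N_F(-1)$ given by $u\in V$ is $\bar u$.
\item $F_1(X,x)$ is the scheme of lines in $X$ through $x$, embedded in the space of tangent directions at $x$.
\item Chern classes on projective spaces are regarded as numbers. A bundle on $\P^f$ is \emph{Steiner} if it is the cokernel of an injective map $\O(-1)^{\oplus a}\to\O^{\oplus b}$, $a\ge0$.
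\item $\mathcal S,\mathcal S',\mathcal S''$ are the spinor bundles on the smooth quadric $Q_f$, twisted so as to be Ulrich.
\end{itemize}
\end{notation}

\section{Three general lemmas}

The first lemma recognizes Steiner bundles. For (i), compare \cite{lt}.

\begin{lemma}\label{steiner}
Let $\A$ be a bundle on $\P^f$, $f\ge2$. Let $\K$ be the kernel of a surjection $\O^{\oplus b}\to\A$, and assume that $\K(1)$ is globally generated outside a subset of codimension at least $3$. Then:
\begin{itemize}
\item[(i)] $h^0(\A_{|P}(-1))=\chi(\A_{|P}(-1))=\ch_2(\A)+\frac12c_1(\A)$ for a general plane $P$.
\item[(ii)] If this number is zero, then $\A$ is Steiner.
\end{itemize}
\end{lemma}
\begin{proof}
As $\K_{|P}(-1)$ is a quotient of a sum of copies of $\O_P(-2)$, we have $H^1(\A_{|P}(-1))=H^2(\K_{|P}(-1))=0$. Also $H^2(\A_{|P}(-1))=0$, and Riemann--Roch gives (i). In case (ii), induction along a flag shows that $\A(-1)$ has no sections on any linear space containing $P$. Hence $h^0(\A)\le h^0(\A_{|L})=\rk\A+c_1(\A)$ for a line $L\subset P$. Replacing $\C^b$ by its image in $H^0(\A)$, we get $c_1(\K(1))=b-\rk\A-c_1(\A)\le0$. Since $\K(1)$ is generically generated by sections, it is trivial.
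\end{proof}

\begin{lemma}\label{cycles}
Let $\Lambda\subseteq\P^N$ be a linear space and let $D\subseteq X\cap\Lambda$ be closed, of pure codimension $s$ in $\Lambda$. Let $T,T'$ be $j$-cycles on $X\cap\Lambda$.
\begin{itemize}
\item[(i)] $(\deg T')\,H^s\cdot T\equiv(\deg T)\,H^s\cdot T'$.
\item[(ii)] If $s=1$, $2j<\dim D$ and $T,T'$ lie on $D$, then $(\deg T')\,T\equiv(\deg T)\,T'$.
\end{itemize}
\end{lemma}
\begin{proof}
The refined product of $D$ and $T$ in $\Lambda$ is a class on $D\cap|T|$ \cite[\S8.1]{fu}. Pushing it to $X$ through $|T|$ and through $D$, we get $(\deg D)H^s\cdot T\equiv(\deg T)H^{\dim\Lambda-j}\cdot D$. This gives (i). For (ii), Lefschetz's theorem holds for singular $D$ \cite[\S3.1]{la} and gives $H_{2j}(D,\Q)\cong\Q$.
\end{proof}

The next inequality is familiar for two $\P^1$-bundles, where it reflects the finiteness of a Weyl group \cite{wa,osww}. In higher rank there is no such group, and we use a maximum principle instead.

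\begin{lemma}\label{two}
Let $Y$ be a projective manifold with two projective bundle structures $Y=\P(\E_i)\to X_i$, where $\E_i$ has rank $r_i\ge2$, $i=1,2$. Let $\xi$ and $h$ be the tautological classes of $\E_1$ and $\E_2$. Assume that $H^2(X_1,\C)=\C h$ and $H^2(X_2,\C)=\C\xi$, and that $c_1(\E_1)=ah$, $c_1(\E_2)=m\xi$ with $a,m>0$. Then $am\le r_1r_2$.
\end{lemma}
\begin{proof}
Grade even cohomology by half the degree. Choose a graded polynomial ring $R_1$ surjecting onto $H^{\rm ev}(X_1,\C)$, with variables $h,c_2,\ldots,c_{r_1}$ and further variables of degree at least $2$, where $c_i\mapsto c_i(\E_1)$. Then
$$R=R_1[\xi]/(\xi^{r_1}-ah\xi^{r_1-1}+c_2\xi^{r_1-2}-\cdots)$$
is again a polynomial ring. It surjects onto $A=H^{\rm ev}(Y,\C)$, and the kernel $J$ is generated by elements of $R_1$. Do the same for $X_2$, with a ring $R_2$. Every graded presentation of $A$ arises from the minimal one by adding variables that map to zero. So, after adding such variables of degree at least $2$ to $R_1$ and $R_2$, we may identify the two presentations. This respects $\xi$ and $h$, as $R\to A$ is bijective in degree one.

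Call a homogeneous ideal of $R$ stable if it is generated by elements of $R_1$ and also by elements of $R_2$. Among the stable ideals $I\subseteq J$ with $h\notin\sqrt I$, choose a maximal one. Then $\bar R=R/I$ is free of rank $r_i$ over the image $\bar R_i$ of $R_i$, and the two traces satisfy
\begin{equation}\label{traces}
\operatorname{tr}_1(\xi)=ah,\qquad\operatorname{tr}_2(h)=m\xi.
\end{equation}
Let $u\ne0$ be a homogeneous element of least degree in $J/I$. As $J$ is stable, $u\in\bar R_1\cap\bar R_2$. By maximality of $I$, $h$ vanishes wherever $u$ does. By \eqref{traces}, so does $\xi$.

Let $B$ be the normalization of $\bar R_{\rm red}$. Consider the prime divisors $\Delta\subseteq\{u=0\}$ on those components of $\operatorname{Spec}B$ where $h\ne0$, and let $i/j>0$ be the minimum of $\operatorname{ord}_\Delta(h)/\operatorname{ord}_\Delta(u)$. Then $h^j=u^ib$ with $b\in B$, and one of those components has a closed point $y$ with $u(y)=0$ and $b(y)\ne0$. Let $z\in\operatorname{Spec}\bar R$ be its image.

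Let $\mathbb O$ be the ring of Puiseux series in $t$ without poles. Let $\Theta$ be the set of $\C$-algebra maps $\alpha:\bar R\to\mathbb O$ that have $\alpha(u)=t$ and reduce to $z$. Each of them extends to $B$. Hence $\lambda(\alpha)=(t^{-i/j}\alpha(h))_{|t=0}$ is defined, and $\lambda(\alpha)^j$ is the value of $b$ at a point over $z$. Thus $\lambda$ takes finitely many values, and an arc through $y$ shows that $M=\max|\lambda|>0$.

For $\alpha\in\Theta$, the restriction $\alpha_{|\bar R_1}$ has $r_1$ extensions to $\bar R$, counted with multiplicity, and $\alpha_{|\bar R_2}$ has $r_2$. All of them lie in $\Theta$, because $\xi$ and $h$ vanish on $\{u=0\}$. By \eqref{traces}, $am\lambda(\alpha)$ is therefore a sum of $r_1r_2$ values of $\lambda$. So $amM\le r_1r_2M$.
\end{proof}

\section{Two results on Ulrich bundles and linear sections}

\begin{defi-not}\label{basic}
Let $\E$ be a rank $r$ Ulrich bundle on $X$. We have the maps
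$$\pi:Y=\P(\E)\to X,\qquad\varphi:Y\to Z=\varphi(Y)\subseteq\P H^0(\E),$$
the tautological class $\xi$ and the class $h=\pi^*H$. Points of $Z$ are represented by vectors $v\in W=H^0(\E)^*$. We identify the fiber of $\varphi$ over $v$ with
$$\Phi_v=\{x\in X:v\in\E_x^*\subseteq W\},$$
and we view each $\P(\E_x)$ as a linear space in $Z$. By \cite[Prop.~2.1]{es}, the module $\bigoplus_tH^0(\E(t))$ has a linear resolution over $\Sym V^*$. Its $j$-th term is generated by the Koszul group
$$B_j=\Ker\big(\textstyle\bigwedge^jV^*\otimes H^0(\E)\to\bigwedge^{j-1}V^*\otimes H^0(\E(1))\big).$$
An element of $B_j$ is a linear map $\omega:W\to\bigwedge^jV^*$ such that $\widehat\Phi_v$ lies in the kernel of the form $\omega(v)$ for all $v$. The bilinear forms in $B_1$ cut out $Y$ scheme-theoretically. Thus $Y=\P(\F)$ over $Z$, with tautological class $h$, where
\begin{equation}\label{F}
B_1\otimes\O_Z(-1)\to V^*\otimes\O_Z\to\F\to0.
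\end{equation}
In particular each $\Phi_v$ is a linear space, as in \cite{ls}.
\end{defi-not}

The first result is a local variant of the linear syzygy theorems of \cite{ek,gr}.

\begin{lemma}\label{syz}
Let $\Lambda$ be a linear space and let $v\in Z$ be such that $\omega(v)$ vanishes on $\widehat\Lambda$ for all $\omega\in B_j$. Then $\dim_y(X\cap\Lambda)>\dim\Lambda-j$ for every $y\in\Phi_v\cap\Lambda$.
\end{lemma}
\begin{proof}
If not, we may shrink $\Lambda$ so that $\dim\Lambda=j$ and $y$ is isolated in $X\cap\Lambda$. Choose local equations $f_1,\ldots,f_j$ in the ideal of $X$ that form a system of parameters of $R=\O_{\Lambda,y}$.

The quotient $v:\E\to\C_y$ lifts to a graded map from the linear resolution of $\E$ to the Koszul resolution of $y\in\P^N$. By functoriality of $\Tor_j(-,\C)$, its $j$-th component is $\omega\mapsto\omega(v)$. A local section of $\E$ on which $v$ takes the value $1$ gives a map $\O_{\P^N,y}/(f_1,\ldots,f_j)\to\E$. It lifts to a map from the Koszul complex of the $f_i$ to the linear resolution. Compose the two lifts, restrict to $\Lambda$, and project to the Koszul resolution of $y\in\Lambda$. We obtain a lift of $R/(f_1,\ldots,f_j)\to\C$ whose $j$-th component is zero. This contradicts the injectivity of $\Ext_R^j(\C,R)\to\Ext_R^j(R/(f_1,\ldots,f_j),R)$.
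\end{proof}

\begin{lemma}\label{curve}
Let $\Lambda$ be a linear space and let $C\subseteq X\cap\Lambda$ be a Cohen--Macaulay curve supported on an irreducible component of $X\cap\Lambda$. Then $\deg\E_{|C}\ge r(\deg C-\chi(\O_C))$.
\end{lemma}
\begin{proof}
It suffices to show that $H^1(\E_{|C}(-1))=0$. The dual of this space is $\Ext^{n-1}(\O_C,\mathcal B)=H^0(\omega_C\otimes\E^*(1))$, where $\mathcal B=\E^*(K_X+H)$. Let $K$ be the Koszul complex on $X$ of $n-1$ general linear forms vanishing on $\Lambda$. Since $H^i(\E(-i))=0$ for $i\ge1$, we have $\mathbb H^1(K\otimes\E(-1))=0$, that is, $\Ext^{n-1}(K,\mathcal B)=0$. On some open set $X^0$ meeting $C$, the complex $K$ resolves a curve $C'\supseteq C\cap X^0$. The composition
$$\Ext^{n-1}(\O_C,\mathcal B)\to\Ext^{n-1}(K,\mathcal B)\to H^0(X^0,\omega_{C'}\otimes\E^*(1))$$
is injective, because $\omega_C$ has no embedded points and is a subsheaf of $\omega_{C'}$ on $X^0$.
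\end{proof}

\section{Examples}

\begin{example}\label{prod}
Let $\U$ be a bundle in the table of Theorem \ref{main} and let $\mathcal L$ be an Ulrich line bundle on a smooth variety $B$, for instance on $(\P^1)^b$. By the K\"unneth formula, $\U\boxtimes\mathcal L(f)$ is an Ulrich bundle of type (ii) on the Segre product $Q_f\times B$.

For type (i), let $0<a<f$ and let $\A$ be the direct image of $\O(a+f-1,0)$ under the multiplication of binary forms $\P^1\times\P^{f-1}\to\P^f$. This is a Schwarzenberger bundle, so it is Steiner, with $c_1(\A)=a$. The twist $\A(-j)$ has no cohomology for $1\le j\le f-1$ and for $j=a+f$. Hence $\A\boxtimes\O(f-1)$ is Ulrich on $\P^f\times\P^a$, with $k=f-a$.
\end{example}

\begin{example}\label{cayley}
Let $\mathcal C$ be the twist of a Cayley bundle on $Q_5$ \cite{o} whose space of sections is the adjoint representation of $G_2$. It has rank $2$, and its map $\varphi$ is the second $\P^1$-bundle structure of the flag variety of $G_2$. By Bott's theorem, $\mathcal C(-j)$ has no cohomology for $j=1,3,4,5,7$. Hence $\mathcal C\boxtimes\O(1)\boxtimes\O(5)$ is Ulrich on $Q_5\times\P^1\times\P^1$. Here $n=7$, $r=2$ and $k=1$, and $\mathcal C$ is not listed in Theorem \ref{main}.
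\end{example}

\section{Varieties with a non-big Ulrich bundle}

From now on $\E$ is an Ulrich bundle with $k=n+r-1-\nu(\E)\ge1$. We set $Z^0=\{v\in Z:\dim\Phi_v=k\}$. Over this open set $\F$ is locally free, so $\varphi$ is a $\P^k$-bundle and $Z^0$ is smooth. Every fiber of $\varphi$ contains a limit of general ones. Hence, for $j\le k$, all linear spaces of dimension $j$ in fibers of $\varphi$ are numerically equivalent. By adjunction,
\begin{equation}\label{adj}
(K_X+\det\E)_{|\Phi_v}=\O_{\Phi_v}(-k-1)\quad\hbox{for all }v\in Z.
\end{equation}
Let $a$ be the degree of $\E$ on a line in $\Phi_v$, and set $p=a+k-1$.

For general $x\in X$, the scheme $F_1(X,x)$ is smooth, of dimension $-K_X\cdot L-2$ at $[L]$ \cite[Props.~2.2.1 and 2.3.9]{ru}. Let $\K_x$ be its component containing the lines of $\Phi_v$ through $x$, for general $v\in\P(\E_x)$. By \eqref{adj}, $\dim\K_x=p$.

\begin{prop}\label{fib}
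The following hold.
\begin{itemize}
\item[(i)] $Y\setminus\varphi^{-1}(Z^0)$ has codimension at least $2$.
\item[(ii)] $X$ has a fibration whose general fiber $F$ is a class of points joined by chains of spaces $\Phi_v$. Moreover $\Pic F=\Z H$, $\det\E_{|F}=aH$ and $-K_F=(p+2)H$.
\item[(iii)] A rational map on $F$ that is constant on the general $\Phi_v\subseteq F$ is constant.
\item[(iv)] If $a=0$, or $r=1$, or $\K_x$ is a linear space, then $F$ is a linear space.
\end{itemize}
\end{prop}
\begin{proof}
A prime divisor $\Delta$ outside $\varphi^{-1}(Z^0)$ would be a union of fibers, so $\varphi(\Delta)$ would have codimension at least $2$. Since $\Delta$ misses the general fiber, it would be numerically trivial on all fibers. Cutting $Y$ with $k$ general very ample divisors then contradicts the negativity lemma \cite[Lemma 3.39]{km}. This proves (i).

The fibration in (ii) is the quotient of Campana and Koll\'ar--Miyaoka--Mori \cite[Thm.~IV.4.16]{ko}. The lines in the spaces $\Phi_v\subseteq F$ generate $N_1(F)$ \cite[Prop.~IV.3.13.3]{ko}, and they are numerically equivalent in $F$, as above. So $\rho(F)=1$, and \eqref{adj} gives the rest of (ii).

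A map as in (iii) is given by a subsystem of some $|tH|$ without fixed part. Its pull-back to $\pi^{-1}(F)$ has no fixed part, and defines a map that factors through $\varphi$. So it is free and of degree zero on the general $\Phi_v$, which gives $t=0$.

If $r=1$ then $a=0$, and if $a=0$ then $\E_{|F}$ is trivial and $F=\Phi_v$. If $\K_x$ is linear, its lines sweep out a $\P^{p+1}\subseteq F$. This space is the same for two general points of $\Phi_v$, as $\K_x$ is a connected component of $F_1(X,x)$ of dimension $p$. By (iii), it equals $F$.
\end{proof}

We fix a general fiber $F$, and set $f=\dim F$ and $Z_F=\varphi(\pi^{-1}(F))$. The bundle $N_{F/X}$ is trivial. By the Kobayashi--Ochiai theorem, $F$ is a linear space or a quadric if and only if $f\le p+2$.

Let $r\ge2$. A \emph{pencil} is a line $\ell\subseteq\P(\E_x)\cap Z^0$, for some $x\in X$. By Proposition \ref{fib}(i), pencils form a non-empty irreducible family. On a pencil, $\F_{|\ell}=\O\oplus\F'$, where $\F'$ is generated by the linear forms vanishing at $x$. We set
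$$m=\deg\F',\qquad\widetilde S=\varphi^{-1}(\ell),\qquad S=\pi_*[\widetilde S],\qquad\Lambda_\ell=\langle\pi(\widetilde S)\rangle.$$
On $\widetilde S$ we have $\xi^2=0$, $h^k\xi=1$ and $h^{k+1}=m$.

\begin{lemma}\label{pencil}
Set $\gamma_j=\ch_j(T_X\oplus\E^*)$.
\begin{itemize}
\item[(i)] $\dim\Lambda_\ell=k+m$.
\item[(ii)] Let $\Gamma\subseteq Z^0$ be a linear space of dimension $j-1$ and let $\Lambda$ be the span of $\bigcup_{v\in\Gamma}\Phi_v$. Then $\omega(v)$ vanishes on $\widehat\Lambda$ for all $\omega\in B_j$ and $v\in\Gamma$.
\item[(iii)] On $\widetilde S$,
$$\gamma_2=\tfrac{k+1}2h^2+(a-m)h\xi,\qquad\gamma_3=\tfrac{k+1}6h^3-\big(\ch_2(\E)+\tfrac m2h^2\big)\xi.$$
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{F}, $V^*\to H^0(\F_{|\ell})$ is onto for any line $\ell\subseteq Z$. This gives (i). For (ii), take general $v_1,\ldots,v_j\in\Gamma$ and $x_i\in\widehat\Phi_{v_i}$. The linear form $v\mapsto\omega(v)(x_1,\ldots,x_j)$ vanishes at each $v_i$, hence on $\Gamma$. We conclude by continuity and multilinearity. For (iii), the two relative Euler sequences give, over $Z^0$,
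$$\ch(T_X)+\ch(\E^*)e^\xi=\ch(T_Y)+1=\ch(T_Z)+\ch(\F^*)e^h.$$
Restrict to $\widetilde S$, where $\ch(\F^*)=k+1-m\xi$, and take the terms of degree $2$ and $3$.
\end{proof}

\section{Two special cases}

We first describe the bundle when the fiber is known to be a quadric.

\begin{prop}\label{quadric}
Assume that $F=Q_f$, and that $k\ge2$ or $r\ge f-1$. Then $\E_{|F}$ is as in Theorem \ref{main}(ii).
\end{prop}
\begin{proof}
We have $f\ge3$, $r\ge2$ and $a=f-k-1$. On $\Lambda=\langle F\rangle$, write the ideal of $X\cap\Lambda$ as $\mathcal I_F\mathcal I_R$. At the points of $F\cap R$, the space $\Lambda$ is tangent to $X$. If $F\cap R$ contained a curve, the trivial bundle $N_{F/X}$ would contain $N_{F/\Lambda}=\O_F(2)$ along it. Hence $\dim R\le1$.

Project from a point of $\Lambda\setminus X$ and let $\A$ be the direct image of $\E_{|F}$ on $\P^f$. The direct image of $\E$ on $\P^{N-1}$ is $0$-regular, so it has a linear presentation. Its restriction to $\P^f$ surjects onto $\A$, isomorphically outside the image of $R$. Thus $\A$ is globally generated, and Lemma \ref{steiner} applies to it if $f\ge4$. By Riemann--Roch on a conic, $t:=c_1(\A)=2a-r$.

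We claim that $\A$ is Steiner. Note that $H^0(\A(-1))=H^0(\E_{|F}(-1))=0$, since $\xi-h$ is negative on the fibers of $\varphi$. If $t\le1$, it follows that $\A$ is trivial or is the sum of $T_{\P^f}(-1)$ and a trivial bundle \cite{psw}.

Suppose that $t\ge2$. Then $a\ge2$, and $a\ge3$ if $k=1$, so $f\ge5$. Write $\ch_2(\E_{|F})=\epsilon H^2$. As $\ch_2(T_F)=\frac{f-2}2H^2$, Lemma \ref{pencil}(iii) gives
$$m(\epsilon+a/2)=a,\qquad\hbox{and}\qquad m=a\ \hbox{ if }k\ge2.$$
By Riemann--Roch on a quadric surface, $\chi(\A_{|P}(-1))=2\epsilon$ for a plane $P$. By Lemma \ref{steiner}, $\epsilon\ge0$, and $\A$ is Steiner unless $k=m=1$.

If $k=m=1$, the map $\P(\E_x)\dashrightarrow\K_x=Q_{f-2}$, $v\mapsto\Phi_v$, is linear. Its rank is at least $2$ and at most $f/2<r$, so it has a kernel $W_x\ne0$. For general $v$, the space $\{u\in W:\Phi_v\subseteq\Phi_u\}$ is spanned by $v$ and $W_x$. In it, $W_x$ is one of the finitely many hyperplanes that miss $Z^0$. So $W_x$ is constant as $x$ moves along $\Phi_v$, hence on $F$ by Proposition \ref{fib}(iii). Then $F=\Phi_u$ for $0\ne u\in W_x$, which is absurd. This proves the claim.

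It follows that the only cohomology of the bundles $\E_{|F}(-j)$, $1\le j\le f$, is $H^{f-1}(\E_{|F}(-f))=H^1(\E_{|F}^*)^*\cong\C^t$. Consider the universal extension
$$0\to\O_F^{\oplus t}\to\U\to\E_{|F}\to0.$$
By Serre duality, the map $H^{f-1}(\E_{|F}(-f))\to H^f(\O_F(-f))^{\oplus t}$ is bijective. Thus $\U$ is Ulrich. It has the Segre classes of $\E_{|F}$, so it is not big. The table now follows from \cite[Thm.~1]{lms2} and $k=f-a-1$.
\end{proof}

Next we treat large rank.

\begin{prop}\label{large}
If $k=1$ and $r\ge f-1$, then $F$ is a linear space or a quadric.
\end{prop}
\begin{proof}
Here $p=a$. Suppose that the codimension $c=f-1-p$ of $\K_x\subset\P^{f-1}$ is at least $2$.

By Proposition \ref{fib}(iv), $\K_x$ has a tangent line that it does not contain. This gives a plane, not in $X$, whose intersection with $X$ contains the double of a line of $\K_x$. Lemma \ref{curve} for the double line yields $r\le2a$. Hence $2p\ge f-1$, that is, $p\ge c$. By Hwang's theorem \cite[Thm.~2.2]{ir}, $\K_x$ then spans $\P^{f-1}$. So the cone $T$ over $\K_x$ spans the embedded tangent space $\Lambda$ of $F$ at $x$.

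Let $D$ be a component of $X\cap\Lambda$ containing $T$, of codimension $s\le c$ in $\Lambda$. Since $\K_x$ is a component of $F_1(X,x)$, we have $D\ne\Lambda$. If $D$ were a quadric, it would be a cone with vertex $x$, so $D=T$ and $c=1$. Thus $\deg D\ge3$.

Let $C$ be a general curve section of $D$. As $\dim T\ge s+1$, Lemma \ref{cycles}(i) shows that $C$ is numerically proportional to a curve in $T\subset F$. So $\deg\E_{|C}=a\deg D$, and Lemma \ref{curve} becomes
$$(r-a)\deg D\le r(1-p_a(C)).$$
Since $r-a\ge c$, the curve $C$ is smooth and rational, and
\begin{equation}\label{pc}
p\ge(\deg D-1)c.
\end{equation}
A variety with smooth rational curve sections is a finite birational projection of a variety of minimal degree. Here the latter is a rational normal scroll or a cone over the Veronese surface \cite{eh}. Set $\epsilon=1$ in the first case and $\epsilon=2$ in the second. Then $\deg D\ge2+\epsilon$, and $D$ contains a linear space of dimension $p+1-\epsilon$ through $x$. By \eqref{pc}, $p\ge c+2\epsilon$. So the corresponding $\P^{p-\epsilon}\subset F_1(X,x)\cap\P^{f-1}$ meets $\K_x$, and hence lies in it. But $2\epsilon\le p-c$, so the Barth--Larsen theorem \cite[Thm.~2.2]{ha} says that $H^{2\epsilon}(\K_x,\Z)$ is generated by a linear section. This forces $\deg\K_x=1$, a contradiction.
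\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $X$ has a fibration as in (i) or (ii) of the theorem. The listed bundles are not big, so the general fiber of this fibration meets some $\Phi_v$ in positive dimension. On that fiber, $K_X+\det\E$ restricts to $-(k+1)H$. Comparing with \eqref{adj}, we get $\nu(\E)=n+r-1-k$.

Conversely, assume that $\nu(\E)=n+r-1-k$. If $k=\rho(X)=1$, we apply \cite[Thm.~1]{lt}. Otherwise let $F$ be as in Proposition \ref{fib}. If $k=1$, then $F\ne X$, so $r\ge n-2\ge f-1$.

If $F$ is a linear space, then $a=f-k$. If moreover $k\ge2$, then $\gamma_2$ has degree $(k+1)/2$ on a plane in a general $\Phi_v$. So $\ch_2(\E_{|F})=-a/2$, and Lemma \ref{steiner} gives (i). If $F$ is a quadric, Proposition \ref{quadric} gives (ii). In view of Proposition \ref{large}, it remains to exclude
$$k\ge2,\qquad f\ge p+3.$$

We reduce to $k=2$. If $k\ge3$, restrict $\E$ to a general hyperplane section. It stays Ulrich, $k$ drops by one, and $a$ is unchanged. The new general fiber lies in $F\cap H$, and equals it because $\rho(F\cap H)=1$ by Lefschetz's theorem. So $f-p$ is unchanged. We therefore assume
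$$k=2,\qquad p=a+1,\qquad f\ge p+3,\qquad a\ge1,\qquad r\ge2.$$
Let $P=\Phi_v\subset F$ be a general fiber of $\varphi$. It is a plane.

\begin{claim}\label{cyc}
One of the following holds:
\begin{itemize}
\item[(a)] $H\cdot S\equiv mP$, $m=a$ and $r\ge3$.
\item[(b)] $Z=Z^0$, $r=m=2$ and $a=1$.
\end{itemize}
In both cases $\ch_2(T_X)\cdot H\cdot S=m\ch_2(T_X)\cdot P$.
\end{claim}
\begin{proof}
If $r=2$, then $c_2(\E)=ah\xi$ on $\widetilde S$. Together with Lemma \ref{pencil}(iii), this shows that $H\cdot S\equiv mP$ implies (a). It also shows that $\ch_2(T_X)=h^2$ on $\widetilde S$ in case (b). So we assume that $H\cdot S\not\equiv mP$ and prove (b).

Suppose that $v_0\in Z\setminus Z^0$. Specialize a pencil to a line through $v_0$, and let $\Lambda_0$ and $S_0$ be the limits of $\Lambda_\ell$ and $S$. For $\omega\in B_2$, the form $\omega(v_0)$ vanishes on $\widehat\Lambda_0$ by Lemma \ref{pencil}(ii), hence on $\widehat\Lambda_0+\widehat\Phi_{v_0}$. By Lemma \ref{syz}, $X$ contains a hypersurface of $\langle\Lambda_0,\Phi_{v_0}\rangle$. Lemma \ref{cycles}(i), applied to $S_0$ and to a $\P^3\subseteq\Phi_{v_0}$, gives $H\cdot S\equiv mP$. Therefore $Z=Z^0$.

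By Lemmas \ref{syz} and \ref{pencil}, $S$ lies on a hypersurface $D\subseteq X\cap\Lambda_\ell$ of $\Lambda_\ell$, with $\dim D=m+1$. So $m\le3$ by Lemma \ref{cycles}(ii). If $\F'$ had a trivial summand on some pencil, then $\pi$ would contract a divisor of class $h-m\xi$ on $\widetilde S$, and again $H\cdot S\equiv mP$. So $m\in\{2,3\}$, and the bundle $\F'=\Ker(\varphi^*\F\to\O_Y(h))$ splits as $\O(1)\oplus\O(m-1)$ on every line in a fiber of $\pi$.

Suppose that $m=3$. If $r=2$, the summands $\O(2)$ form a line subbundle of $\F'$. This is impossible, since $\F'_{|P}=\Omega_P(1)$. If $r\ge3$, take a plane $\Gamma$ with $\ell\subset\Gamma\subseteq\P(\E_x)$, and let $\pi_*$ denote push-forward from $\varphi^{-1}(\Gamma)$. By Lemmas \ref{syz} and \ref{pencil}(ii) with $j=3$, we may apply Lemma \ref{cycles}(i) with $s=2$. It shows that $\pi_*(h^2)$ is a multiple of $H^2\cdot D$. By the same lemma in $\Lambda_\ell$, this is a multiple of $H\cdot S=\pi_*(h\xi)$. The section $\{x\}\times\Gamma$ has class $h^2-3h\xi+c_2(\F'_{|\Gamma})\xi^2$ and is contracted by $\pi$. Moreover $c_2(\F'_{|\Gamma})\ne0$, since otherwise this globally generated bundle would have a trivial summand. So $P=\pi_*(\xi^2)$ is a multiple of $H\cdot S$, a contradiction.

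Thus $m=2$, and $\F'=(\pi^*\A)(\xi)$ for a rank $2$ bundle $\A$ on $X$. We now use the symmetries of the Euler characteristic, as in \cite{osww} and \cite{lt}. The variety $Y_1=\P(\A)\times_XY$ is the flag bundle of $\F$ over $Z$. Let $C_1$ be a fiber of $Y_1\to Y$, let $C_2$ be a fiber of the other $\P^1$-bundle structure of $Y_1$ over $Z$, and let $C_3$ be a line in a fiber of $Y_1\to\P(\A)$. For a divisor class $\Delta$, set $y_i=\Delta\cdot C_i+1$.

By relative duality, the polynomial $\chi(Y_1,\Delta)$ changes sign under $\Delta\mapsto\Delta+y_iK_i$, where $K_i$ is the corresponding relative canonical class. This holds for $i=1,2$, and for $i=3$ when $r=2$. These involutions send $(y_1,y_2,y_3)$ respectively to
$$(-y_1,\ y_1+y_2,\ y_3),\qquad(y_1+y_2,\ -y_2,\ y_2+y_3),\qquad(y_1,\ y_2+ay_3,\ -y_3).$$
For $\Delta=\xi+th$ we have $(y_1,y_2,y_3)=(1,t+1,2)$ and $\chi=\chi(\E(t))=rH^n\binom{t+n}n$, whose roots are distinct integers.

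If $r\ge3$, then $\chi$ is divisible by $y_3$ and by $y_3+1$. Hence it is divisible by $y_1+y_2+y_3$ and by $y_2+y_3+1$, which makes $t=-4$ a double root. So $r=2$. Then $\chi$ is divisible in turn by $y_2$, $y_1+y_2$, $y_1+y_2+ay_3$ and $y_1+a(y_2+y_3)$. The last gives the root $t=-3-1/a$, so $a=1$.
\end{proof}

We now examine the normal bundle of $F$ along $P$. Let $\G=\Ker(\pi^*\E\to\O_Y(\xi))$, so that $T_{Y/X}=\G^*(\xi)$. Set
$$G=\G_{|P},\quad\mathcal N={N_F}_{|P},\quad\HH=H^0(\mathcal N(-2)),\quad R_j=H^0(\O_P(j)),\quad g=h^0(G(-1)).$$
Then $\E_{|P}=\O_P\oplus G$, and Lemma \ref{steiner}(i) gives
$$g=\chi(G(-1))=\ch_2(G)+\tfrac a2=\tbinom{a+1}2-c_2(G).$$
Over $Z_F\cap Z^0$, the differential of $\pi$ gives the exact sequence
\begin{equation}\label{tan}
0\to\G^*(\xi)\to\varphi^*T_{Z_F}\to(\pi^*\widehat T_F/\varphi^*\F^*)(h)\to0.
\end{equation}
On $P$ the last term is $N_{P/F}$, so we get
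\begin{equation}\label{four}
0\to G^*\to T_vZ_F\otimes\O_P\to(V/\widehat P)\otimes\O_P(1)\to\mathcal N\to0.
\end{equation}
Cup product with the class $\theta\in H^2(G^*\otimes\mathcal N^*)$ of \eqref{four} identifies $\HH$ with $H^2(G^*(-2))=H^0(G(-1))^*$. Also $\chi(\mathcal N(-2))=g$.

For $x\in P$ and $w\in G_x^*=\E_x^*/\C v$, let $s_w\in\HH$ correspond to evaluation at $w$. These elements span $\HH$. The map $w\mapsto s_w(x)$ is the section $\sum s_i\otimes s_i^*$ of $\mathcal N\otimes G(-3)$, for dual bases $s_i$, $s_i^*$. Its product with $\theta$ is $\pm g$. Therefore
\begin{equation}\label{nonzero}
s_w(x)\ne0\ \hbox{ for general }(x,w),\ \hbox{ if }g>0.
\end{equation}

For a line $L\subset F$, let $V_L=\{u\in V:\bar u_{|L}=0\}$. If $L\subset P$ has equation $l$, define $\beta:V_L\to\HH$ by $\beta(u)=\bar u/l$. By \eqref{four},
$$V_L/\widehat P=H^0(N_{P/F}(-1)_{|L})=H^0(G(-1)_{|L})^*.$$
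Up to sign, $\beta$ is the connecting map to $H^1(N_{P/F}(-2))=\HH$, so it is transposed to the restriction $H^0(G(-1))\to H^0(G(-1)_{|L})$. Thus
\begin{equation}\label{beta}
\rk\beta=g-h^0(G(-2)).
\end{equation}

A general pair $(x,w)$ determines a pencil $\ell=\langle v,w\rangle$. Set $U=\widehat\Lambda_\ell\subseteq(\widehat T_F)_x$, and let $\bar U$ be its image in $H^0(\mathcal N(-1))$. The section $w$ of $N_{P/F}$ vanishes at $x$ and moves $P$ inside $\Lambda_\ell$. On a line $L\subset P$ through $x$, it therefore defines an element of $(U\cap V_L)/\widehat P$, namely evaluation at $w$. Hence
\begin{equation}\label{ls}
ls_w\in\bar U\quad\hbox{for all }l\in R_1\hbox{ vanishing at }x.
\end{equation}

We will use two ruled surfaces $\psi:\Sigma\to\P^1$ made of lines through $x$. The first is given by the lines in $P$ and has degree $d=1$. The second is the divisor of a general section of $\F'$ on $\widetilde S$ and has degree $d=m$. Lines through $x$ are free, so $\widehat T_F$ restricts to each of them as $\O^{\oplus(p+2)}\oplus\O(-1)^{\oplus(f-p-1)}$. Thus $R^1\psi_*\widehat T_F=0$, and $\V=\psi_*\widehat T_F$ has fibers $V_L$, of dimension $p+2$. By Riemann--Roch and Claim \ref{cyc}, on both surfaces
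\begin{equation}\label{degV}
\deg\V=d\,\chi(\widehat T_F(-1)_{|P})=-dg.
\end{equation}
On the second surface, let $\sigma\sim h-m\xi$ be the section contracted to $x$. Then $\G_{|\sigma}\cong\O(-1)\oplus\O^{\oplus(r-2)}$. By \eqref{tan} and relative duality,
\begin{equation}\label{dualV}
(\V/\F^*_{|\ell})^*\cong\psi_*\G(-\sigma-\xi).
\end{equation}

\begin{claim}\label{hyp}
We have $g>0$. If $g=\binom e2$ for some $e\ge2$ and there is a nonzero map $\O_F(e)\to N_F$, then $F$ is a hypersurface in its span.
\end{claim}
\begin{proof}
Given such a map, let $M_L\subseteq V$ be the preimage of $H^0(\O_L(e-1))$. On either surface $\Sigma$, these spaces form the preimage of $\psi_*\O_\Sigma((e-1)h)$ under the surjection $V\otimes\O\to\psi_*N_F(-h)$. By \eqref{degV}, this subsheaf of $V\otimes\O$ has degree $d\binom e2-dg=0$, so it is constant. The first surface shows that $M_L$ depends only on $v$, and the second that it depends only on $x$. By Proposition \ref{fib}(iii), it is a fixed space $M$. It contains the cone over $F$, and its image in a general fiber of $N_F(-1)$ has dimension one. Hence $\dim M=f+2$.

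If $g=0$, the same argument with $M_L=V_L$ gives $f=p+1$, which we have excluded.
\end{proof}

\begin{claim}\label{jump}
If $Z_F\subseteq Z^0$, then $am\le3r$. If $Z_F\not\subseteq Z^0$, then $a\le5$ and $b_6(F)\ge2$.
\end{claim}
\begin{proof}
The first assertion is Lemma \ref{two} for $\P(\E_{|F})$. Assume that $Z_F\not\subseteq Z^0$, so that $m=a$ by Claim \ref{cyc}.

Let $\Phi=\P^s$ be a fiber of $\varphi$ with $s\ge3$, and let $\Pi\subseteq\Phi$ be a $\P^3$. The bilinear equations of $Y$ give a presentation
$$B_1\otimes\O_\Phi(-1)\to\O_\Phi(-1)^{\oplus(N-s)}\oplus\O_\Phi^{\oplus(h^0(\E)-1)}\to N^*_{\Phi/Y}\to0.$$
The map to the first summand is onto and can be split off, so Lemma \ref{steiner} applies to $N^*_{\Phi/Y}$. On $\Phi$, as on $P$, we have $c_1(T_Y)=3$ and $\ch_2(T_Y)=3/2$. So $N^*_{\Phi/Y}$ has $c_1=s-2$ and $\ch_2=-(s-2)/2$, and is therefore Steiner. Hence $\gamma_3\cdot\Pi=\ch_3(T_Y)\cdot\Pi=1/2$. On the other hand, $\gamma_3\cdot S=m/2-g$ by Lemma \ref{pencil}(iii). Thus
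\begin{equation}\label{noncyc}
S\not\equiv m\Pi,
\end{equation}
and in particular $b_6(F)\ge2$.

Since $F$ is connected by chains of spaces $\Phi_v$, some $\P(\E_x)$ with $x\in F$ contains both a point of $Z^0$ and a point $v_0\notin Z^0$. Specialize a pencil to the line $\ell_0$ joining them, with limits $\Lambda_0$, $\widetilde S_0$, $S_0$. We will find a linear space $\Lambda_1\supseteq\Lambda_0$, containing a $\Pi$ in a fiber over $\ell_0$, such that $\omega(v)$ vanishes on $\widehat\Lambda_1$ for all $\omega\in B_2$ and $v\in\ell_0$.

If $\Lambda_0$ contains such a $\Pi$, take $\Lambda_1=\Lambda_0$. If not, $\widetilde S_0$ has no vertical component, so it is the scroll of $\F_{|\ell_0}$ modulo torsion, of degree $m$. As in Lemma \ref{pencil}(i), $S_0$ spans $\Lambda_0$. Pick $z\in\Phi_{v_0}\setminus\Lambda_0$. For $v'\in\ell_0\setminus\{v_0\}$ and $y\in\Phi_{v'}$, the linear form $v\mapsto\omega(v)(z,y)$ vanishes at $v_0$ and $v'$, hence on $\ell_0$. So $\Lambda_1=\langle\Lambda_0,z\rangle$ works.

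By Lemma \ref{syz}, $S_0$ and $\Pi$ lie on a hypersurface of $\Lambda_1$ contained in $X$, of dimension at least $m+1$. By Lemma \ref{cycles}(ii) and \eqref{noncyc}, $m\le5$.
\end{proof}

By Lemmas \ref{syz} and \ref{pencil}(ii), the map $U\otimes\O_P\to N_X(-1)_{|P}$ has rank at most one. Since $N_{F/X}$ is trivial, $H^0(\mathcal N(-j))=H^0(N_X(-j)_{|P})$ for $j\ge1$. Using \eqref{ls}, we obtain for general $(x,w)$ an integer $e\ge2$ and a section $\eta_w\in H^0(\mathcal N(-e))$, with finitely many zeros, such that
\begin{equation}\label{eta}
\bar U\subseteq R_{e-1}\eta_w,\qquad s_w\in R_{e-2}\eta_w.
\end{equation}

Next, let $\K=\Ker(H^0(\E)\otimes\O_{\P^N}\to\E)$. There is an exact sequence of bundles
$$0\to\E\otimes N_X^*\to\K_{|X}\to H^0(\E)\otimes\O_X\to\E\to0.$$
As $\K(1)$ is globally generated, $H^2(\K_{|P}(-1))=0$. So $H^0(\E_{|P}(-1))$ surjects onto $H^2(\E\otimes N_X^*(-1)_{|P})$. By Serre duality, this means that $g\ge g+h^0(G^*\otimes N_X(-2)_{|P})$. Hence $H^0(G^*(e-2))=0$. This has two consequences. First, a globally generated torsion-free sheaf has a nonzero map to its determinant, so
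\begin{equation}\label{quot}
\hbox{every nonzero torsion-free quotient of }G\hbox{ has }c_1\ge e-1.
\end{equation}
Second, $\chi(G^*(e-2))\le h^2(G^*(e-2))$, which reads
\begin{equation}\label{ineq}
g-h^0(G(-e-1))+(r-1)\tbinom e2\le ae.
\end{equation}

\begin{claim}\label{const}
Up to a scalar, $\eta_w$ does not depend on the general pair $(x,w)$.
\end{claim}
\begin{proof}
Suppose that two general pairs $(x,w)$, $(x',w')$, with spaces $U$, $U'$, give non-proportional sections $\eta$, $\eta'$. Having finitely many zeros, these are independent at the general point of $P$. So $g\ge2\binom e2$. In case (b) of Claim \ref{cyc} we have $G=\O_P(1)$ and $g=1$, so we are in case (a). In particular $\dim U=m+3=p+2$.

Let $L=\langle x,x'\rangle$. The image of $U$ in $H^0(\O_L(e-1))\eta$ consists of sections vanishing at $x$. So $U\cap V_L$ has codimension at most $e-1$ in $U$, and hence in $V_L$. Moreover $\beta(U\cap V_L)\subseteq R_{e-2}\eta$. The same holds for $U'$, so $\beta$ vanishes on $U\cap U'\cap V_L$. By \eqref{beta},
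\begin{equation}\label{rank}
g-h^0(G(-2))=\rk\beta\le2(e-1).
\end{equation}
In what follows, $\Sigma$ is the second ruled surface.

\smallskip\noindent\emph{Case $e=2$.} The image of $\beta$ contains $\eta$ and $\eta'$. So $\rk\beta=2$, and $U\cap V_L$ is a hyperplane of $V_L$ containing $\Ker\beta$. If $H^0(G(-2))=0$, then $g=2$ and $G(-1)$ has two generically independent sections. Otherwise \eqref{rank} shows that all sections of $G(-1)$ lie in a saturated subsheaf $\O_P(1)$, and $g=3$. In both cases, a nonzero restriction to $L$ of a section of $G(-1)$ vanishes at $x$ to order at most $g-2$.

By \eqref{nonzero}, $\eta(x)\ne0$. So differentiation at $x$ along the rulings embeds $(U\otimes\O)/(U\cap\V)$, which has rank one, in a sum of copies of $\O_{\P^1}(m)$. Thus $\deg(U\cap\V)\ge-m$. By \eqref{degV}, the line bundle $\mathcal L=(\V/(U\cap\V))^*$ has degree at least $(g-1)m$.

On the other hand, \eqref{dualV} gives a nonzero map $\psi^*\mathcal L\to\G(-\sigma-\xi)$. The general fiber of $\mathcal L$ annihilates $\Ker\beta$, so it comes from $H^0(G(-1))$. Hence this map vanishes along $\sigma$ to an order $j\le g-2$. Its leading term is a nonzero map $\mathcal L\to\G_{|\sigma}((j+1)m-1)$. So $\deg\mathcal L\le(g-1)m-1$, a contradiction.

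\smallskip\noindent\emph{Case $e\ge3$.} By \eqref{ineq}, $r\le a+1$. So $a^2\le3r$ would imply $a\le3$. By Claim \ref{jump}, we get $a\le5$, and $Z_F\not\subseteq Z^0$ if $a\ge4$. As $\rk G\ge2$, \eqref{quot} shows that any subsheaf $\O_P(b)\subset G$ has $b\le a-2\le3$. Thus $H^0(G(-e-1))=0$. Now \eqref{ineq} and $g\ge2\binom e2$ force $e=3$, and leave only
$$(r,a,g)=(3,4,6),\qquad(r,a)=(3,5)\hbox{ with }g\ge6,\qquad(r,a,g)=(4,5,6).$$
By \eqref{rank}, $h^0(G(-2))\ge g-4\ge2$.

If the $\eta_w$ span a space of dimension two, then $\HH=R_1\otimes\langle\eta,\eta'\rangle$ and $g=6$. Otherwise, three linearly independent ones give a map $\O_P^{\oplus3}\to\mathcal N(-3)$ whose kernel is $0$ or $\O_P(-t)$ with $t\ge1$, and then $g\ge8$. So $g\ne7$.

In the first case, a nonzero section of $G(-2)$ has finitely many zeros, and $c_2(G(-2))=0$. So $G=\O_P(2)^{\oplus2}$. Filter $\psi_*\G(-\sigma)$ by the order of vanishing along $\sigma$. The two graded pieces are rank $2$ subsheaves of $\G_{|\sigma}(m)$ and $\G_{|\sigma}(2m)$, so its degree is at most $6m-2$. But \eqref{degV} and \eqref{dualV} show that the degree is $gm=6m$.

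In the second case, $c_1(G(-2))=1$, so $G(-2)$ is an extension of a subsheaf of $\O_P(1-i)$ by $\O_P(i)$, with $i\in\{0,1\}$. Hence $h^0(G(-2))\le4$ and $g\le8$. On a $\P^3$ contained in a fiber of $\varphi$, the rank $2$ bundle $\G$ has $c_1=5$ and $c_2=15-g$. By Schwarzenberger's condition, $c_1c_2$ is even. So $g=7$, which we have excluded.

In the third case, two generically independent sections of $G(-2)$ would contradict \eqref{quot}. So $\O_P(3)\subset G$, and $H^0(G(-1))=R_2$. The points $s_w$ then describe a Veronese surface in the $\P^5$ of lines in $\HH$. By \eqref{eta}, this surface lies on the Segre variety $\P^2\times\P^1$. Its projection to $\P^1$ is constant, so it does not span $\P^5$, which is absurd.
\end{proof}

We can now conclude. By Claim \ref{const} and \eqref{eta}, $\HH=R_{e-2}\eta$ and $g=\binom e2$. For general $x\in\Phi_v$, the vector $\eta(x)$ spans a line $\lambda(v,x)\subseteq(N_F)_x$. We show that this line depends only on $x$.

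For $u\in U$, the derivative of $\bar u$ at $x$ is given by the second fundamental form $II$ of $F$. So $II(\widehat\Phi_v,U)\subseteq\lambda(v,x)$ by \eqref{eta}, and it is nonzero by \eqref{nonzero} and \eqref{ls}. For general $v,v'\in\ell$, the symmetry of $II$ gives
$$\lambda(v,x)=II(\widehat\Phi_v,\widehat\Phi_{v'})=\lambda(v',x).$$
These lines therefore define a saturated invertible subsheaf of $N_F$. Restricting to $P$, we see that it is $\O_F(e)$. By Claim \ref{hyp}, $F$ is a hypersurface, necessarily of degree $e$. Then $f=p+e$, so $e\ge3$.

As $g\ge3$, we are in case (a) of Claim \ref{cyc}. Also $H^0(G(-e-1))=0$, because $g<\dim R_e$. So \eqref{ineq} gives $a\ge r\ge3$. Hence $f\ge7$, and $b_6(F)=1$ by Lefschetz's theorem. By Claim \ref{jump}, $\P(\E_{|F})\to Z_F$ is a $\P^2$-bundle.

The chains of planes $\Phi_v$ of a given length, starting at a given point and with marked junctions and endpoint, are then parametrized by a tower of projective bundles. For long chains this tower maps onto $F$, so the cohomology of $F$ injects into that of the tower. Thus $h^{i,j}(F)=0$ for $i\ne j$. This fails for every smooth hypersurface whose degree and dimension are both at least $3$ \cite{ra}. The contradiction proves Theorem \ref{main}. \qed

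\begin{thebibliography}{OSWW}

\bibitem[EH]{eh} D.~Eisenbud, J.~Harris. \textit{On varieties of minimal degree (a centennial account)}. Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

\bibitem[EK]{ek} D.~Eisenbud, J.~Koh. \textit{Some linear syzygy conjectures}. Adv. Math. \textbf{90} (1991), 47--76.

\bibitem[ES]{es} D.~Eisenbud, F.-O.~Schreyer. \textit{Resultants and Chow forms via exterior syzygies}. J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[F]{fu} W.~Fulton. \textit{Intersection theory}. Second edition. Springer, 1998.

\bibitem[G]{gr} M.~Green. \textit{The Eisenbud--Koh--Stillman conjecture on linear syzygies}. Invent. Math. \textbf{136} (1999), 411--418.

\bibitem[H]{ha} R.~Hartshorne. \textit{Varieties of small codimension in projective space}. Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[IR]{ir} P.~Ionescu, F.~Russo. \textit{Manifolds covered by lines and the Hartshorne Conjecture for quadratic manifolds}. Amer. J. Math. \textbf{135} (2013), 349--360.

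\bibitem[K]{ko} J.~Koll\'ar. \textit{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[KM]{km} J.~Koll\'ar, S.~Mori. \textit{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[La]{la} R.~Lazarsfeld. \textit{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem[LM]{lm} A.~F.~Lopez, R.~Mu\~noz. \textit{On the classification of non-big Ulrich vector bundles on surfaces and threefolds}. Internat. J. Math. \textbf{32} (2021), Paper No.~2150111.

\bibitem[LMS1]{lms1} A.~F.~Lopez, R.~Mu\~noz, J.~C.~Sierra. \textit{On the classification of non-big Ulrich vector bundles on fourfolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 707--755.

\bibitem[LMS2]{lms2} A.~F.~Lopez, R.~Mu\~noz, J.~C.~Sierra. \textit{Non-big Ulrich bundles: the classification on quadrics and the case of small numerical dimension}. Manuscripta Math. \textbf{174} (2024), 517--533.

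\bibitem[LS]{ls} A.~F.~Lopez, J.~C.~Sierra. \textit{A geometrical view of Ulrich vector bundles}. Int. Math. Res. Not. (2023), no.~11, 9754--9776.

\bibitem[LT]{lt} A.~F.~Lopez, Y.~Takahashi. \textit{On the classification of non-big Ulrich bundles on varieties with Picard number one}. Preprint 2026, arXiv:2611.38837.

\bibitem[O]{o} G.~Ottaviani. \textit{On Cayley bundles on the five-dimensional quadric}. Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\bibitem[OSWW]{osww} G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe, J.~A.~Wi\'sniewski. \textit{Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 573--607.

\bibitem[PSW]{psw} T.~Peternell, M.~Szurek, J.~A.~Wi\'sniewski. \textit{Numerically effective vector bundles with small Chern classes}. Lecture Notes in Math. \textbf{1507}, Springer, 1992, 145--156.

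\bibitem[Ra]{ra} M.~Rapoport. \textit{Compl\'ement \`a l'article de P.~Deligne ``La conjecture de Weil pour les surfaces K3''}. Invent. Math. \textbf{15} (1972), 227--236.

\bibitem[Ru]{ru} F.~Russo. \textit{On the geometry of some special projective varieties}. Springer, 2016.

\bibitem[W]{wa} K.~Watanabe. \textit{$\P^1$-bundles admitting another smooth morphism of relative dimension one}. J. Algebra \textbf{414} (2014), 105--119.

\end{thebibliography}
\end{document}
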